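\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp decay rates for piezoelectric and elastic beams]{Sharp Decay Rates for Serially-connected Magnetizable Piezoelectric and Elastic Beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the energy decay rate of a magnetizable piezoelectric beam connected in series with a damped elastic beam. The result holds for all material parameters and every nonzero bounded nonnegative damping. It is a two-sided estimate, with no logarithmic loss, in terms of the approximation of the ratio $\theta$ of the two piezoelectric wave speeds by quotients of odd integers. When $\theta$ has irrationality measure $\varpi$, it improves the rate $t^{-1/(2\varpi-2)}$ of Akil, Nicaise, \"Ozer and R\'egnier to $t^{-1/(\varpi-1)}$, which is optimal. It also settles the case of Liouville numbers, which they left open. We further compute the weakly damped eigenvalues and obtain an asymptotic equivalent of the worst-case energy. The two-sided estimate extends to chains with any number of layers, including the Elastic-Piezoelectric-Elastic design damped only in its elastic parts.
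\end{abstract}

\maketitle

\section{Introduction}

Piezoelectric layers serve as sensors and actuators in elastic structures. When magnetic effects are retained, as in the model of Morris and \"Ozer \cite{MO}, such a layer carries two waves with different speeds. A single boundary feedback acts on only one combination of these waves, and its efficiency depends on the arithmetic of the ratio of the speeds \cite{MO,Oz}.

Akil, Nicaise, \"Ozer and R\'egnier \cite{ANOR} found the same phenomenon in the Piezoelectric-Elastic design
\begin{equation}\label{PE}\tag{P/E}
\left\{\begin{array}{ll}
\rho v_{tt}-\alpha v_{xx}+\gamma\beta p_{xx}=0,& x\in(0,l),\\
\mu p_{tt}-\beta p_{xx}+\gamma\beta v_{xx}=0,& x\in(0,l),\\
y_{tt}-c_Ey_{xx}+d(x)y_t=0,& x\in(l,L),\\
v(0,t)=p(0,t)=y(L,t)=0,\quad v(l,t)=y(l,t),\\
(\alpha v_x-\gamma\beta p_x)(l,t)=c_Ey_x(l,t),\quad p_x(l,t)=\gamma v_x(l,t).
\end{array}\right.
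\end{equation}
Here $v$ and $y$ are longitudinal displacements and $p$ is the electric charge. All constants are positive, $\alpha_1:=\alpha-\gamma^2\beta>0$, and $d\in L^\infty$ is nonnegative. The piezoelectric wave speeds are $1/\sigma_\pm$, where
\[
\sigma_\pm^2=\frac{\rho\beta+\mu\alpha\pm\sqrt{(\rho\beta-\mu\alpha)^2+4\rho\mu\gamma^2\beta^2}}{2\beta\alpha_1},
\qquad \theta:=\frac{\sigma_+}{\sigma_-}>1 .
\]
Assuming that $d$ is bounded below by a positive constant on some interval, they proved the following. The system is strongly stable exactly when $\theta$ is not a quotient of odd integers, and it is exponentially stable for all other rational $\theta$. If $\theta$ is irrational and
\begin{equation}\label{Hpol}
|\theta-p/q|\ge c\,q^{-\varpi}\quad\text{for all integers $p$ and $q\ge1$},
\end{equation}
then the energy of classical solutions is $O(t^{-1/(2\varpi-2)})$ \cite[Theorem 1.3]{ANOR}. Condition \eqref{Hpol} is equivalent to their hypothesis $(\mathrm H_{\mathrm{Pol}})$, see \cite[Section 4]{ANOR}. No lower bound was given, and Liouville ratios were left open.

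The closest other work is that of Arora, Schwenninger, Vukusic and Waurick \cite{ASVW}. For a boundary-damped system of two transport equations, they relate the resolvent to approximation by quotients of odd integers. They obtain the sharp energy rate $t^{-1}$ for badly approximable ratios, an almost-everywhere rate, and examples of arbitrarily slow decay. See also \cite{Zhou} for resolvent peaks caused by nearly coincident resonances in networks.

In general, passing from resolvent bounds to decay rates costs a logarithm \cite{BD}. The loss disappears when the resolvent growth has positive increase \cite{BT,RSS}, but in the example of \cite{ASVW} this condition fails for almost every ratio. We avoid the difficulty by showing that the eigenvalues determine the decay.

Our method also applies to longer chains. Divide $(0,L)$ into $N\ge2$ layers, alternately elastic and piezoelectric, each with its own constants. On each layer set, respectively,
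\[
w=v,\ \ M=1,\ \ K=c_E,\ \ e=1,
\]
or
\[
w=\begin{pmatrix}v\\p\end{pmatrix},\quad M=\begin{pmatrix}\rho&0\\0&\mu\end{pmatrix},\quad
K=\begin{pmatrix}\alpha&-\gamma\beta\\-\gamma\beta&\beta\end{pmatrix},\quad e=\begin{pmatrix}1\\0\end{pmatrix}.
\]
For a nonnegative $d\in L^\infty(0,L)$, consider
\begin{equation}\label{C}\tag{C}
\left\{\begin{array}{l}
Mw_{tt}-Kw_{xx}+d(x)\,ee^\top w_t=0\quad\text{in each layer},\\
w=0\quad\text{at $x=0$ and $x=L$},\\
\text{at each interface, $v$ is continuous and $Kw_x=Se$ on both sides},
\end{array}\right.
\end{equation}
where the scalar stress $S$ is common to the two sides. The first and last layers are called \emph{outer}, and the others \emph{inner}. A layer is \emph{damped} if $d$ does not vanish almost everywhere on it. System \eqref{PE} is the case $N=2$ with $d=0$ on the piezoelectric layer.

\subsection{Contributions and Main Results}

Let $\A$ be the generator on the energy space $\HH$, both defined in Section \ref{sWP}. The operator $\A$ is boundedly invertible. For an integer $s\ge0$, the norm $\|e^{t\A}\A^{-s}\|$ measures the slowest decay among data in $D(\A^s)$. In particular,
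\[
\EE(t):=\|e^{t\A}\A^{-1}\|^2
\]
is the worst-case energy of classical solutions. Put
\[
\delta_n:=\dist(n\theta,\,n+2\Z)\in[0,1],\qquad n\ge1 .
\]
For odd $n$, this is the distance from $n\theta$ to the nearest odd integer.

\begin{theorem}\label{T1}
Consider \eqref{PE} with arbitrary parameters and $d\neq0$ in $L^\infty(l,L)$, and let
\[
\Phi_s(t):=\sup_{n\ \mathrm{odd}}n^{-s}e^{-t\delta_n^2}.
\]
For every integer $s\ge0$ there is $C\ge1$ such that
\begin{equation}\label{main}
C^{-1}\Phi_s(Ct)\le\|e^{t\A}\A^{-s}\|\le C\,\Phi_s(t/C)\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{Cor}
In Theorem \ref{T1}, let $\theta$ be irrational, with convergents $p_j/q_j$.
\begin{enumerate}
\item[(i)] For $\nu\ge1$ the following are equivalent:
\begin{itemize}
\item $\EE(t)=O(t^{-1/\nu})$;
\item $\inf_{n\ \mathrm{odd}}n^\nu\delta_n>0$;
\item $q_{j+1}=O(q_j^\nu)$ along the indices $j$ for which $p_jq_j$ is odd.
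\end{itemize}
\item[(ii)] Under \eqref{Hpol}, $\EE(t)=O(t^{-1/(\varpi-1)})$. For each $\varpi\ge2$ there is a $\theta$ satisfying \eqref{Hpol} for which $O$ cannot be replaced by $o$.
\item[(iii)] For every irrational $\theta$, $\limsup_{t\to\infty}t\,\EE(t)>0$. For almost every $\theta$ and every $\varepsilon>0$, $\EE(t)=O(t^{-1}(\log t)^{2+\varepsilon})$.
\item[(iv)] Some Liouville numbers $\theta$ give $\EE(t)=O(t^{-1})$. On the other hand, for every positive function $r(t)\to0$, some Liouville number gives $\limsup_{t\to\infty}\EE(t)/r(t)=\infty$.
\end{enumerate}
\end{corollary}

Thus the exponent of \cite{ANOR} is doubled. For quadratic irrationals, for instance, the rate $t^{-1/2}$ becomes $t^{-1}$. Part (iii) and the second half of (iv) are analogues of results in \cite{ASVW}.

The next theorem removes the unspecified constants from \eqref{main}. Let $(\hat S,\hat V)$ solve
\begin{equation}\label{hat}
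\hat S'=(z+d)\hat V,\quad c_E\hat V'=z\hat S\quad\text{on }(l,L),\qquad \hat S(L)=1,\quad \hat V(L)=0,
\end{equation}
and let $Y(z):=-\hat V(l)/\hat S(l)$ be the admittance of the elastic layer. Put
\[
\omega_n:=\frac{n\pi}{2\sigma_-l},\qquad
\kappa:=\frac{\pi^2\rho}{4\sigma_+^2l}\cdot\frac{\rho\mu\gamma^2\beta^2}{(\rho\beta-\mu\alpha)^2+4\rho\mu\gamma^2\beta^2}.
\]

\begin{theorem}\label{T2}
In Theorem \ref{T1}, suppose that $\theta$ is irrational or a quotient of odd integers. There is $\delta_*>0$ such that each odd $n$ with $\delta_n\le\delta_*$ gives a pair of algebraically simple eigenvalues $z_n,\overline{z_n}$ with
\begin{equation}\label{zn}
\Im z_n=\omega_n+O(\delta_n),\qquad \Re z_n=-\kappa\,\Re Y(i\omega_n)\,\delta_n^2+O(\delta_n^3).
\end{equation}
The numbers $\Re Y(i\omega_n)$ lie between two positive constants, and the rest of the spectrum lies in a half-plane $\Re z\le-\eta<0$. For every integer $s\ge0$,
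\begin{equation}\label{equiv}
\|e^{t\A}\A^{-s}\|=(1+o(1))\,\sup_n|z_n|^{-s}e^{t\Re z_n}\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

For the chain \eqref{C} we assume that
\begin{equation}\label{D}\tag{D}
\text{every elastic layer is damped or is adjacent to a damped layer.}
\end{equation}
Let $\PP$ be the set of undamped piezoelectric layers. Each $I\in\PP$ has its own ratio $\theta_I$ and its own numbers $\delta_{I,n}$. Let $\N_I$ be the set of odd positive integers if $I$ is outer, and of all positive integers if $I$ is inner.

\begin{theorem}\label{T3}
Under \eqref{D}, the estimate \eqref{main} holds for \eqref{C} with
\[
\Phi_s(t):=\max_{I\in\PP}\ \sup_{n\in\N_I}n^{-s}e^{-t\delta_{I,n}^2},
\]
and with $\Phi_s(t):=e^{-t}$ if $\PP$ is empty.
\end{theorem}

Table \ref{tab} lists the consequences for the five configurations discussed in \cite{ANOR}. The second row recovers \cite[Theorem 1.1]{ANOR} under a weaker condition on $d$. The last three rows are the open problems in \cite[Section 5]{ANOR}. The P/E/P design is also the subject of the later work \cite{ANOS}, which we have not been able to consult. For that design we claim no priority for exponential or polynomial stability as such.

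\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
Design & Damped layers & Rate function in \eqref{main}\\ \hline
P/E & E & $\sup_{n\ \mathrm{odd}}n^{-s}\exp(-t\delta_n^2)$\\ \hline
E/P/E & P & $e^{-t}$\\ \hline
P/E/P & both P & $e^{-t}$\\ \hline
P/E/P & E & the larger of the two P/E rate functions\\ \hline
E/P/E & both E & $\sup_{n\ge1}n^{-s}\exp(-t\dist(n\theta,\Z)^2)$\\ \hline
\end{tabular}
\medskip
\caption{Summary of the sharp rates.}\label{tab}
\end{table}

Section \ref{sC} proves Theorems \ref{T3} and \ref{T1}, Section \ref{sPE} proves Theorem \ref{T2}, and Section \ref{sIll} treats the arithmetic. The letters $c,C$ denote positive constants independent of the time, the frequency and the data.

\section{Stability results for the system \eqref{C}}\label{sC}

\subsection{Well-Posedness}\label{sWP}

As in \cite{ANOR}, we normalize $p$ and $p_t$ to have mean zero on inner piezoelectric layers. Let $\mathcal L$ be the space of $L^2$ functions $w$ whose second component has mean zero on those layers. Let $\mathcal V\subset\mathcal L$ consist of the piecewise $H^1$ functions that vanish at $0$ and $L$ and have $v=e^\top w$ continuous. Put
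\[
\HH=\mathcal V\times\mathcal L,\qquad \|(w,u)\|^2=\int_0^L(w_x^*Kw_x+u^*Mu)\,dx .
\]
For $u=w_t$ this is twice the energy. Define
\[
\A(w,u)=\bigl(u,\ M^{-1}(Kw_{xx}-dVe)\bigr),\qquad V:=e^\top u,
\]
for $u\in\mathcal V$ and piecewise $H^2$ functions $w\in\mathcal V$ satisfying the stress conditions in \eqref{C}. The normalization is preserved because the second component of $Kw_x$ vanishes at the interfaces. Integration by parts gives
\begin{equation}\label{diss}
\Re\langle\A U,U\rangle=-\int_0^Ld|V|^2dx .
\end{equation}
By the Lax--Milgram and Rellich theorems, $\A$ has a compact inverse. By the Lumer--Phillips theorem it generates a contraction semigroup. We write $\spec\A$ for its spectrum, which is symmetric about the real axis, and $R(z)=(z-\A)^{-1}$.

We now diagonalize each layer. Let $\Sigma=\diag(\sigma_j)$ be $\diag(\sigma_+,\sigma_-)$ on a piezoelectric layer and $c_E^{-1/2}$ on an elastic one. The $\sigma_j^2$ are the roots of $\det(M-\sigma^2K)=0$, so there is a real matrix $Q$ with
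\[
Q^\top MQ=\Sigma,\qquad Q^\top KQ=\Sigma^{-1}.
\]
Put $k=Q^\top e$. Every entry $k_j$ is nonzero, since for $\gamma\beta\ne0$ the vector $(0,1)^\top$ is not in the kernel of $M-\sigma_j^2K$. To $U=(w,u)$ we associate
\[
W=(f,g):=(Q^\top Kw_x,\ Q^{-1}u),\qquad\text{so that}\quad
\|U\|^2=\int_0^L(f^*\Sigma f+g^*\Sigma g)\,dx,\quad V=k^\top g .
\]
If $(z-\A)U=G$ and $\tilde W=(\tilde f,\tilde g)$ is associated with $G$, then on each layer
\begin{equation}\label{ode}
f'=z\Sigma g+dVk-\Sigma\tilde g,\qquad g'=z\Sigma f-\Sigma\tilde f,
\end{equation}
and
\begin{equation}\label{bc}
g=0\ \text{ at $0$ and $L$};\qquad f=Sk\ \text{ on both sides of each interface};\qquad V\text{ is continuous}.
\end{equation}
Solutions of \eqref{ode} with $\tilde W=0$ satisfy
\begin{equation}\label{flux}
(\Re f^*g)'=\Re z\,(f^*\Sigma f+g^*\Sigma g)+d|V|^2,\qquad
\bigl|(|W|^2)'\bigr|\le C(1+|\Re z|)|W|^2 .
\end{equation}
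Hence the propagators of \eqref{ode}, in both directions, are entire in $z$ and bounded by $e^{C(1+|\Re z|)}$.

\subsection{The Eigenvalues Determine the Decay}\label{sSpec}

Assumption \eqref{D} is not used in this subsection. Choose a base point in each layer: the clamped end for an outer layer, and the midpoint for an inner one. Let $\xi$ list the values of $W$ at the base points, followed by the interface stresses. Solve \eqref{ode} with $\tilde W=0$ from these values, and let $B(z)\xi$ list the defects in \eqref{bc}. Then $B(z)$ is a square matrix, and we set $F(z)=\det B(z)$. This function is entire, of exponential type, and bounded on every vertical strip. The reduction to a boundary matrix is standard; compare \cite[Section 2]{ASVW}.

\begin{lemma}\label{LF}
\begin{enumerate}
\item[(i)] For $z\ne0$, the kernels of $z-\A$ and $B(z)$ are isomorphic.
\item[(ii)] $\|R(z)\|\le C/|F(z)|$ whenever $|\Re z|\le1$ and $F(z)\neq0$.
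\item[(iii)] $\inf_{\la\in\R}|F(1+i\la)|>0$.
\item[(iv)] $\A$ has at least one eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An eigenvector gives a solution of \eqref{ode}--\eqref{bc} with $\tilde W=0$. Conversely, such a solution gives the eigenvector $u=Qg$, $w=u/z$. The normalization follows by integrating the second component of $zMu=Kw_{xx}-dVe$ over the layer.

(ii) Let $U=R(z)G$. By variation of constants, $W$ differs uniformly by $O(\|G\|)$ from the homogeneous solution with the same $\xi$. Thus $|B(z)\xi|\le C\|G\|$. Now use Cramer's rule and the boundedness of $B$ and $F$.

(iii) Let $\Re z=1$, and let $W$ be the homogeneous solution defined by an arbitrary $\xi$. Integrate the first identity in \eqref{flux}. The boundary terms cancel up to $O(|B\xi||\xi|)$, so $\|W\|_{L^2}^2\le C|B\xi||\xi|$. Also $|\xi|\le C\|W\|_{L^2}+C|B\xi|$, by the bound on the propagators. Therefore $\|B(z)^{-1}\|\le C$, which gives (iii).

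(iv) At $z=0$, the choice $f=k$, $g=0$, $S=1$ solves the homogeneous problem, so $F(0)=0$. If $F$ had no other zero, Hadamard's theorem would give $F(z)=z^me^{a+bz}$ with $m\ge1$. Such a function is unbounded on $i\R$.
\end{proof}

The first estimate in the next lemma is a dissipative counterpart of an inequality of Davies and Simon \cite{DS}.

\begin{lemma}\label{Lfin}
Let $X$ be a dissipative operator on a finite-dimensional Hilbert space, with minimal polynomial of degree at most $m$. Let $a=\min\{-\Re z:z\in\spec X\}$. Then, for $\la\in\R$ and $t\ge0$,
\[
\|(i\la-X)^{-1}\|\le \frac{C_m}{\dist(i\la,\spec X)},\qquad \|e^{tX}\|\le C_me^{-at/2}.
\]
\end{lemma}

\begin{proof}
Each vector lies in an invariant subspace of dimension at most $m$. We may therefore assume that $X$ is an upper triangular matrix of size at most $m$, in an orthonormal basis. Write $z_j$ for its diagonal entries and $a_j=-\Re z_j\ge a$. Since $X+X^*\le0$, we have $|X_{jj'}|\le2\sqrt{a_ja_{j'}}$ for $j<j'$.

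Each entry of $(i\la-X)^{-1}$ is a sum of at most $2^m$ terms
\[
\frac{X_{j_0j_1}\cdots X_{j_{q-1}j_q}}{(i\la-z_{j_0})\cdots(i\la-z_{j_q})},\qquad j_0<\dots<j_q .
\]
Terms with $q=0$ cause no difficulty. For $q\ge1$, the numerator is at most
\begin{equation}\label{num}
2^q\sqrt{a_{j_0}a_{j_q}}\;a_{j_1}\cdots a_{j_{q-1}}
\end{equation}
in modulus. As $|i\la-z_j|\ge a_j$, the term is at most $2^q|i\la-z_{j_0}|^{-1/2}|i\la-z_{j_q}|^{-1/2}$. This proves the first estimate.

For the second we may assume $a>0$. In $e^{tX}$, the reciprocal of the denominator is replaced by the convolution on $\R_+$ of the functions $e^{tz_{j_0}},\dots,e^{tz_{j_q}}$. After multiplication by $e^{at/2}$, this is dominated by the convolution of the corresponding functions $e^{-a_jt/2}$. These have $L^2$ norm $a_j^{-1/2}$ and $L^1$ norm $2/a_j$. Apply Young's inequality with the $L^2$ norm for the two extreme factors and the $L^1$ norm for the others. The resulting bound cancels the factors $a_j$ in \eqref{num}.
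\end{proof}

We shall use Plancherel's theorem in the form
\begin{equation}\label{Pl}
\int_\R\|R(a+i\la)U\|^2d\la\le\frac\pi a\|U\|^2,\qquad
\int_\R\|R(a+i\la)^*U\|^2d\la\le\frac\pi a\|U\|^2\qquad(a>0).
\end{equation}
The next proof groups the eigenvalues into clusters, as in the theory of Riesz bases of subspaces \cite{Zw,JKZ}. It requires neither invertibility of the semigroup nor completeness of the eigenvectors.

\begin{proposition}\label{Pspec}
For every chain \eqref{C} and every integer $s\ge0$,
\begin{gather}
\|R(i\la)\|\le C+\frac{C}{\dist(i\la,\spec\A)},\label{Pa}\\
\sup_{z\in\spec\A}|z|^{-s}e^{t\Re z}\le\|e^{t\A}\A^{-s}\|\le Ce^{-ct}+C\sup_{z\in\spec\A}|z|^{-s}e^{t\Re z/2}.\label{Pb}
\end{gather}
\end{proposition}

\begin{proof}
The lower bound in \eqref{Pb} follows by testing on eigenvectors. We prove the upper bounds in three steps.

\textbf{Step 1. Clusters.} The translates $F(\cdot+i\la)$, $\la\in\R$, form a normal family. By Lemma \ref{LF}(iii), none of its limits vanishes identically. Let $Z$ be the zero set of $F$. Hurwitz's theorem has two consequences. First, there is $m$ such that every disc $|z-i\la|\le1$ contains at most $m$ zeros, counted with multiplicity. Second, for each $\epsilon>0$, $|F|$ has a positive lower bound on $\{|\Re z|\le1,\ \dist(z,Z)\ge\epsilon\}$.

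Fix $\epsilon=1/(8m+8)$ and take the union of the open discs of radius $\epsilon$ centered on $Z$. Let $\Omega_j$ be those of its components that meet $i\R$, and choose $i\la_j\in\Omega_j$. A connected union of $m+1$ of these discs containing $i\la_j$ would lie within distance $1/4$ of $i\la_j$, contradicting the choice of $m$. So $\Omega_j$ consists of at most $m$ discs and lies within distance $1/4$ of $i\la_j$. Moreover, every unit interval contains at most $m$ of the $\la_j$. By Lemma \ref{LF}(ii), $\|R\|\le C$ on every $\partial\Omega_j$ and on $i\R\setminus\bigcup_j\Omega_j$.

The Riesz projections $\Pi_j=\frac1{2\pi i}\int_{\partial\Omega_j}R(z)\,dz$ therefore satisfy
\begin{equation}\label{Pij}
\|\Pi_j\|+\|(\A-i\la_j)\Pi_j\|\le C .
\end{equation}
The space $\HH_j=\Pi_j\HH$ is finite-dimensional. By Lemma \ref{LF}(ii), the orders of the poles of $R$ in $\Omega_j$ add up to at most $m$. Hence the minimal polynomial of $\A_j=\A|_{\HH_j}$ has degree at most $m$.

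\textbf{Step 2. Splitting.} For $|\la-\la_j|\le1/2$, write
\[
\Pi_j=\bigl[(1+i\la-\A)\Pi_j\bigr]R(1+i\la)=R(1+i\la)\bigl[(1+i\la-\A)\Pi_j\bigr].
\]
By \eqref{Pij}, $\|\Pi_jU\|\le C\|R(1+i\la)U\|$, and likewise for the adjoints. Square, integrate over these intervals, sum over $j$, and use \eqref{Pl}. This gives
\[
\sum_j\|\Pi_jU\|^2+\sum_j\|\Pi_j^*U\|^2\le C\|U\|^2 .
\]
For $U_j\in\HH_j$ we have $\langle\sum U_j,U\rangle=\sum\langle U_j,\Pi_j^*U\rangle$, so $\|\sum U_j\|^2\le C\sum\|U_j\|^2$. Thus $\Pi=\sum_j\Pi_j$ converges strongly to a bounded projection commuting with the semigroup. Every bounded operator $X$ commuting with all $\Pi_j$ satisfies
\begin{equation}\label{block}
\|X\Pi\|\le C\sup_j\|X|_{\HH_j}\| .
\end{equation}

The restriction of $\A$ to $\ker\Pi$ has compact resolvent and no eigenvalue in any $\Omega_j$. By Step 1 and the maximum principle, its resolvent is bounded on all of $i\R$. A contraction semigroup on a Hilbert space with this property is exponentially stable \cite{Hu,Pr}. Hence
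\begin{equation}\label{fast}
\|R(i\la)(1-\Pi)\|\le C,\qquad \|e^{t\A}(1-\Pi)\|\le Ce^{-ct}.
\end{equation}

\textbf{Step 3. Conclusion.} By \eqref{Pij} and the invertibility of $\A$, we have $\|\A_j^{-1}\|\le C/(1+|\la_j|)$. Every eigenvalue $z$ of $\A_j$ satisfies $|z|\le1+|\la_j|$. Apply Lemma \ref{Lfin} to each $\A_j$, and then \eqref{block} to $X=R(i\la)$ and $X=e^{t\A}\A^{-s}$. Together with \eqref{fast}, this proves \eqref{Pa} and \eqref{Pb}.
\end{proof}

\subsection{Sharp Resolvent Estimates}

In \cite{ANOR}, the squared interface values are controlled by the square root of the dissipation. The following lemma controls them by the dissipation itself. This accounts for the factor two in the exponent. Throughout this subsection, constants may depend on a fixed $\la_0>0$.

\begin{lemma}\label{Ldamp}
Let $I$ be a damped layer of either type, and let $W$ solve \eqref{ode} on $I$ with $z=i\la$, $|\la|\ge\la_0$. Then
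\[
\sup_I|W|^2\le C\int_I\bigl(d|V|^2+|\tilde W|^2\bigr)dx .
\]
\end{lemma}

\begin{proof}
Let $J^2$ denote the integral on the right. Regard $dVk$ as a source term in \eqref{ode}; its $L^1$ norm is $O(J)$. Variation of constants gives, uniformly on $I$,
\[
g_j=A_je^{i\sigma_j\la x}+B_je^{-i\sigma_j\la x}+O(J),\qquad
f_j=A_je^{i\sigma_j\la x}-B_je^{-i\sigma_j\la x}+O(J),
\]
with constants $A_j,B_j$. Hence
\[
\int_Id\,\Bigl|\sum_jk_j\bigl(A_je^{i\sigma_j\la x}+B_je^{-i\sigma_j\la x}\bigr)\Bigr|^2dx\le CJ^2 .
\]
The numbers $\pm\sigma_j$ are distinct, and a nontrivial exponential sum has only isolated zeros. So the Gram matrix of the functions $e^{\pm i\sigma_j\la x}$ in $L^2(I,d\,dx)$ is positive definite for every $\la\ne0$. It is continuous in $\la$. By the Riemann--Lebesgue lemma it tends to $\int_Id$ times the identity as $|\la|\to\infty$. It is therefore uniformly positive for $|\la|\ge\la_0$. Since $k_j\ne0$, we get $|A_j|+|B_j|\le CJ$.
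\end{proof}

From now on we assume \eqref{D}.

\begin{lemma}\label{Ltrace}
Let $(i\la-\A)U=G$ with $|\la|\ge\la_0$, and put $\Gamma^2=\|G\|\|U\|+\|G\|^2$. Then $|W|\le C\Gamma$ on every layer not in $\PP$, and $|S|+|V|\le C\Gamma$ at every interface.
\end{lemma}

\begin{proof}
By \eqref{diss}, $\int d|V|^2\le\|G\|\|U\|$. Thus Lemma \ref{Ldamp} handles the damped layers. An undamped elastic layer has a damped neighbor. At their common interface, its value $W=(Sk,V/k)$ is $O(\Gamma)$, and variation of constants extends this bound across the layer. Finally, every interface borders an elastic layer.
\end{proof}

Fix $I\in\PP$. After a translation, and a reflection if necessary, $I=(0,h)$ with clamped end $0$ if $I$ is outer, and $I=(-h,h)$ if $I$ is inner. We drop the index $I$ from $\theta$ and $\delta_n$, and put $\omega_n=n\pi/(2\sigma_-h)$. For $\la\ge0$ define
\[
\Delta_I(\la)=\min_{n\in\N_I}\bigl(|\la-\omega_n|+\delta_n\bigr),\qquad
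\Delta(\la)=\min\Bigl(1,\ \min_{I\in\PP}\Delta_I(\la)\Bigr).
\]
If $\PP$ is empty, then $\Delta=1$. The next lemma follows the principle that a resolvent bound is the square of an observability constant; see \cite{CPSST} for an abstract treatment.

\begin{lemma}\label{Lup}
For all $\la\in\R$ and $U\in D(\A)$,
\[
\Delta(|\la|)^2\|U\|\le C\|(i\la-\A)U\| .
\]
In particular, every eigenvalue $z$ of $\A$ satisfies
\begin{equation}\label{loc}
\Delta(|\Im z|)^2\le C|\Re z| .
\end{equation}
\end{lemma}

\begin{proof}
Since $\A$ is invertible and real, it suffices to consider $\la\ge\la_0$ for a small $\la_0>0$. Put $G=(i\la-\A)U$. On $I\in\PP$, let $W(0)=(a,b)$, where $b=0$ if $I$ is outer. Up to uniform errors $O(\|G\|)$,
\[
f_j=a_j\cos(\sigma_j\la x)+ib_j\sin(\sigma_j\la x),\qquad g_j=ia_j\sin(\sigma_j\la x)+b_j\cos(\sigma_j\la x).
\]
Write $\phi_j=\sigma_j\la h$. By Lemma \ref{Ltrace}, $f$ and $k^\top g$ are $O(\Gamma)$ at the interfaces. For an inner layer, add and subtract their values at $\pm h$. In both cases we find that
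\[
a_\pm\cos\phi_\pm,\qquad \sum_jk_ja_j\sin\phi_j,\qquad b_\pm\sin\phi_\pm,\qquad \sum_jk_jb_j\cos\phi_j
\]
are $O(\Gamma)$. Multiplying the first sum by $\cos\phi_-$ gives $a_+\sin\phi_+\cos\phi_-=O(\Gamma)$. Together with $a_+\cos\phi_+=O(\Gamma)$, this yields $a_+\cos\phi_-=O(\Gamma)$. The same argument applies to $a_-$ and, with sines and cosines exchanged, to $b_\pm$. Hence
\begin{equation}\label{ab}
(|\cos\phi_+|+|\cos\phi_-|)\,|a|+(|\sin\phi_+|+|\sin\phi_-|)\,|b|\le C\Gamma .
\end{equation}

Let $n$ and $n'$ be the odd integers nearest to $2\phi_-/\pi=\la/\omega_1$ and $2\phi_+/\pi=\theta\la/\omega_1$. Then
\[
|\la/\omega_1-n|\le|\cos\phi_-|,\qquad |\theta\la/\omega_1-n'|\le|\cos\phi_+| .
\]
As $\delta_n\le|n\theta-n'|$, it follows that $\Delta_I(\la)\le C(|\cos\phi_+|+|\cos\phi_-|)$. For an inner layer, the nearest even integers give in the same way $\Delta(\la)\le C(|\sin\phi_+|+|\sin\phi_-|)$. This remains true if the nearest even integer is $n=0$, because then $|\sin\phi_-|\ge\la_0/\omega_1$.

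Thus \eqref{ab} and Lemma \ref{Ltrace} give $\Delta^2\|U\|^2\le C(\|G\|\|U\|+\|G\|^2)$. Since $\Delta\le1$, the estimate follows. For \eqref{loc}, take $\la=\Im z$ and let $U$ be an eigenvector.
\end{proof}

\begin{lemma}\label{Llow}
For every $I\in\PP$ and $n\in\N_I$, there is an eigenvalue $z$ of $\A$ with $|\Re z|\le C\delta_n^2$ and $|z|\le Cn$.
\end{lemma}

\begin{proof}
When $\delta_n$ exceeds a fixed positive number, any fixed eigenvalue will do, and one exists by Lemma \ref{LF}(iv). So assume that $\delta_n$ is small.

\textbf{Step 1. A mode of the isolated layer.} Put $n_-=n$ and choose $n_+\equiv n\pmod 2$ with $|n\theta-n_+|=\delta_n$. Let $\chi_j=\sigma_j\la h-n_j\pi/2$. As $\la$ runs between $\omega_n$, where $\chi_-=0$, and $n_+\omega_1/\theta$, where $\chi_+=0$, we have $|\chi_\pm|\le\pi\delta_n/2$. Both $\chi_+$ and $\chi_-$ increase with $\la$. So there is a $\la$ in this closed interval such that
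\begin{equation}\label{tan}
k_-^2\tan\chi_++k_+^2\tan\chi_-=0 .
\end{equation}
In particular $|\la-\omega_n|\le\omega_1\delta_n$ and $\la\ge\omega_1/2$. On $I$, define
\[
f^0_j=a_j\sin(\sigma_j\la x-n_j\pi/2),\qquad g^0_j=-ia_j\cos(\sigma_j\la x-n_j\pi/2),
\]
with $a_+=k_-\cos\chi_-$ and $a_-=-k_+\cos\chi_+$. This solves the homogeneous system \eqref{ode} on $I$ with $z=i\la$. At $x=h$, the choice of $a_\pm$ and \eqref{tan} give
\[
k^\top g^0=0,\qquad f^0=S^0k\quad\text{with }|S^0|\le C\delta_n .
\]
Since $n_+\equiv n_-\pmod2$, one of $f^0,g^0$ is even and the other is odd. For an inner layer, the same conditions therefore hold at $-h$. For an outer layer, $n$ is odd and $g^0(0)=0$.

Put $u^0=Qg^0$ and $w^0=u^0/(i\la)$ on $I$, and extend both by zero. The displacement vanishes at the interfaces, and the normalization holds as in Lemma \ref{LF}(i). Thus $G=(w^0,u^0)$ belongs to $\HH$, and $c\le\|G\|\le C$.

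\textbf{Step 2. Duality.} If $i\la$ is an eigenvalue, we are done. Otherwise let $U=R(i\la)G$. By \eqref{ode}, on $I$,
\[
(f^{0*}g+g^{0*}f)'=-(f^{0*}\Sigma f^0+g^{0*}\Sigma g^0).
\]
The quantity in parentheses on the left vanishes at a clamped end and equals $\overline{S^0}V$ at an interface. Integrating and using Lemma \ref{Ltrace}, we get
\[
c\le\|G\|^2\le C\delta_n(1+\|U\|)^{1/2}.
\]
This excludes $\delta_n=0$. For small $\delta_n>0$ it gives $\|R(i\la)\|\ge c\delta_n^{-2}$. By \eqref{Pa}, there is then an eigenvalue within distance $C\delta_n^2$ of $i\la$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T1}]
The lower bound in \eqref{main} follows from \eqref{Pb} and Lemma \ref{Llow}, or from \eqref{Pb} and Lemma \ref{LF}(iv) if $\PP$ is empty.

For the upper bound, let $z$ be an eigenvalue. Note that $|z|\ge\|\A^{-1}\|^{-1}$. If $\Delta(|\Im z|)=1$, then $\Re z\le-c$ by \eqref{loc}. Otherwise there are $I\in\PP$ and $n\in\N_I$ with
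\[
\bigl||\Im z|-\omega_n\bigr|+\delta_n=\Delta(|\Im z|)<1 .
\]
Then $|z|\ge cn$, and $\Re z\le-c\delta_n^2$ by \eqref{loc}. So \eqref{Pb} gives $\|e^{t\A}\A^{-s}\|\le Ce^{-ct}+C\Phi_s(ct)$. Since $\Phi_s(t)\ge e^{-t}$, Theorem \ref{T3} follows. Theorem \ref{T1} is a special case.
\end{proof}

\section{Spectral asymptotics for the system \eqref{PE}}\label{sPE}

Here $h=l$, and we write $\tau_\pm=\sigma_\pm l$.

\begin{lemma}\label{Leig}
The numbers $\Re Y(i\omega_n)$ lie between two positive constants. There are $\delta_*>0$ and $0<\varrho\le\omega_1/2$ with the following property. For odd $n$ with $\delta_n\le\delta_*$, the disc $|z-i\omega_n|\le\varrho$ contains exactly one eigenvalue $z_n$. It is algebraically simple and satisfies \eqref{zn}. Its Riesz projection $\Pi_{z_n}$ satisfies, on this disc,
\begin{equation}\label{pole}
\bigl\|R(z)-(z-z_n)^{-1}\Pi_{z_n}\bigr\|\le C .
\end{equation}
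\end{lemma}

\begin{proof}
System \eqref{hat} is the homogeneous system \eqref{ode} on the elastic layer, with $f=k\hat S$ and $g=\hat V/k$. At $z=i\omega_n$, identity \eqref{flux} and Lemma \ref{Ldamp} give
\[
-\Re\bigl(\overline{\hat S(l)}\,\hat V(l)\bigr)=\int_l^Ld|\hat V|^2dx\ge c .
\]
Both $\hat S(l)$ and $\hat V(l)$ are bounded on vertical strips. Hence $|\hat S(l)|\ge c$ and $c\le\Re Y\le C$ at $z=i\omega_n$. By Cauchy's estimates, $1/\hat S(l)$ and $Y$ are holomorphic and uniformly bounded on discs of a fixed radius about these points.

On the piezoelectric layer, homogeneous solutions with $g(0)=0$ are $f_j=a_j\cosh(\sigma_jzx)$, $g_j=a_j\sinh(\sigma_jzx)$. After eliminating $S$, we find that $F(z)$ is a nonzero constant multiple of
\begin{multline*}
\det\begin{pmatrix}
\cosh\tau_+z&0&-k_+\hat S(l)\\
0&\cosh\tau_-z&-k_-\hat S(l)\\
k_+\sinh\tau_+z&k_-\sinh\tau_-z&-\hat V(l)
\end{pmatrix}\\
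=\hat S(l)\cosh(\tau_+z)\cosh(\tau_-z)\bigl[k_+^2\tanh\tau_+z+k_-^2\tanh\tau_-z+Y(z)\bigr].
\end{multline*}

Put $r_\pm=\rho k_\pm^2/\sigma_\pm$. The columns of $M^{1/2}Q\Sigma^{-1/2}$ are orthonormal eigenvectors of $X=M^{-1/2}KM^{-1/2}$, and $r_\pm$ are the squares of their first entries. Therefore
\[
r_++r_-=1,\qquad r_+r_-=\frac{X_{12}^2}{(X_{11}-X_{22})^2+4X_{12}^2}
=\frac{\rho\mu\gamma^2\beta^2}{(\rho\beta-\mu\alpha)^2+4\rho\mu\gamma^2\beta^2}.
\]

Let $n_+$ be the odd integer nearest to $n\theta$. Put $b=\pi(n\theta-n_+)/(2\tau_+)$ and $z=i\omega_n+\zeta$. Then
\[
\tau_-z=\tfrac{i\pi n}2+\tau_-\zeta,\qquad \tau_+z=\tfrac{i\pi n_+}2+\tau_+(\zeta+ib).
\]
For small $\zeta$ and $b$, up to a holomorphic factor uniformly bounded above and below, $F$ equals
\begin{align*}
H(\zeta)&=\frac{\rho l}{\tau_+\tau_-}\Bigl[k_+^2\tanh(\tau_-\zeta)+k_-^2\tanh(\tau_+(\zeta+ib))
+Y(z)\tanh(\tau_-\zeta)\tanh(\tau_+(\zeta+ib))\Bigr]\\
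&=\zeta+ir_-b+\rho l\,Y(i\omega_n)\,\zeta(\zeta+ib)+O(|\zeta|^3+|b|^3),
\end{align*}
uniformly in $n$. Choose $\varrho$ small, and then $\delta_*$ small, so that $|H(\zeta)-\zeta|\le\varrho/2$ for $|\zeta|=\varrho$. By Rouch\'e's theorem, $H$ has exactly one zero $\zeta_n$ in the disc, and this zero is simple. The expansion gives first $\zeta_n=O(|b|)$, and then
\[
\zeta_n=-ir_-b-\rho l\,r_+r_-\,Y(i\omega_n)\,b^2+O(|b|^3).
\]
Since $b^2=\pi^2\delta_n^2/(4\sigma_+^2l^2)$, this is \eqref{zn}.

As $F$ has a simple zero at $z_n$, the kernel of $B(z_n)$ is one-dimensional. By Lemma \ref{LF}(i) and (ii), the eigenspace is one-dimensional and the pole of $R$ is simple. Thus $z_n$ is algebraically simple. On the boundary circle $|F|\ge c$, so $R$ is uniformly bounded there and $\|\Pi_{z_n}\|\le C$. The maximum principle now gives \eqref{pole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
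For small $\eta>0$, let $\Lambda_\eta=\{z\in\spec\A:\Re z>-\eta\}$. By \eqref{loc}, each point of $\Lambda_\eta$ is within $C\sqrt\eta$ of some $\pm i\omega_n$, with $n$ odd and $\delta_n\le C\sqrt\eta$. By Lemma \ref{Leig}, it is one of the $z_n$ or $\overline{z_n}$. The imaginary parts of these eigenvalues are at least $\omega_1$ apart. It remains to prove \eqref{equiv}.

For $z\in\Lambda_\eta$, choose unit vectors with $\A\varphi_z=z\varphi_z$ and $\A^*\psi_z=\bar z\psi_z$. Then
\[
\Pi_z=\frac{\langle\cdot,\psi_z\rangle\,\varphi_z}{\langle\varphi_z,\psi_z\rangle},\qquad
\|\Pi_z\|=\frac1{|\langle\varphi_z,\psi_z\rangle|}.
\]
Put $a=\sqrt\eta$. By dissipativity, $\|R(z+a)\|\le1/(a-\eta)$. So \eqref{pole} gives
\[
\|\Pi_z\|\le N_\eta:=\frac a{a-\eta}+Ca .
\]
Next,
\[
\|R(a+i\la)U\|\ge\frac{|\langle U,\psi_z\rangle|}{|a+i\la-z|}.
\]
Square this, integrate over the disjoint intervals $|\la-\Im z|<\omega_1/2$, and use \eqref{Pl}. We obtain
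\[
\sum_{z\in\Lambda_\eta}|\langle U,\psi_z\rangle|^2\le B_\eta\|U\|^2,\qquad
B_\eta:=\frac{\pi(a+\eta)}{2a\arctan\frac{\omega_1}{2(a+\eta)}}.
\]
The adjoint estimate in \eqref{Pl} gives the same bound with $\varphi_z$ in place of $\psi_z$. Both $N_\eta$ and $B_\eta$ tend to $1$ as $\eta\to0$. By the Cauchy--Schwarz inequality, $\Pi^\eta=\sum_{z\in\Lambda_\eta}\Pi_z$ converges strongly, and
\[
\|e^{t\A}\A^{-s}\Pi^\eta\|\le N_\eta B_\eta\,\mathcal M(t),\qquad \mathcal M(t):=\sup_n|z_n|^{-s}e^{t\Re z_n}.
\]

Take $\eta$ smaller than the radius $\epsilon$ in the proof of Proposition \ref{Pspec}, so that $\Lambda_\eta\subset\bigcup_j\Omega_j$. On $\HH_j\cap\ker\Pi^\eta$, the spectrum of $\A$ lies in $\Re z\le-\eta$. Lemma \ref{Lfin}, \eqref{block} and \eqref{fast} give $\|e^{t\A}(1-\Pi^\eta)\|\le C_\eta e^{-c_\eta t}$. Hence
\[
\mathcal M(t)\le\|e^{t\A}\A^{-s}\|\le N_\eta B_\eta\,\mathcal M(t)+C_\eta e^{-c_\eta t}.
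\]
The hypothesis on $\theta$ implies $\inf_{n\ \mathrm{odd}}\delta_n=0$; for irrational $\theta$, see \eqref{good} below. Thus $\sup_n\Re z_n=0$, and $e^{-c_\eta t}=o(\mathcal M(t))$. Let $t\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Illustration of the decay rates}\label{sIll}

Every ratio $\theta>1$ occurs: for $\rho=\mu=\alpha=\beta=1$ and $0<\gamma<1$, we have $\theta^2=(1+\gamma)/(1-\gamma)$. Suppose first that $\theta=p/q$ in lowest terms. If $pq$ is odd, then $\delta_q=0$. If $pq$ is even, then $\delta_n\ge1/q$ for all odd $n$. So Theorem \ref{T1} recovers the rational cases of \cite{ANOR}.

For irrational $\theta=[a_0;a_1,a_2,\dots]$, we use the following classical facts \cite{Kh}. The convergents satisfy $p_{j+1}q_j-p_jq_{j+1}=\pm1$ and
\begin{equation}\label{cf}
\frac1{2q_{j+1}}<|q_j\theta-p_j|<\frac1{q_{j+1}}.
\end{equation}
By Legendre's theorem, every reduced fraction with $|\theta-p/q|<1/(2q^2)$ is a convergent. We also use the following consequence of \eqref{main}:
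\begin{equation}\label{test}
\EE(t)\ge c_A\,n^{-2}\qquad\text{whenever $n$ is odd and $t\delta_n^2\le A$}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{Cor}]
(i) If $\delta_n\ge cn^{-\nu}$ for all odd $n$, then
\[
\Phi_1(t)\le\sup_{x>0}x^{-1}e^{-c^2tx^{-2\nu}}\le Ct^{-1/(2\nu)},
\]
so $\EE(t)=O(t^{-1/\nu})$. Conversely, this decay and \eqref{test} at $t=\delta_n^{-2}$ give $n^{-2}\le C\delta_n^{2/\nu}$. Thus the first two conditions are equivalent.

If $p_jq_j$ is odd, then $\delta_{q_j}<1/q_{j+1}$, so the second condition implies the third. Now assume the third, and let $n$ be odd. If $n\delta_n\ge1/2$, then $n^\nu\delta_n\ge1/2$. Otherwise, let $n'$ be the odd integer nearest to $n\theta$. By Legendre's theorem, $n'/n$ reduces to a convergent $p_j/q_j$, and $p_jq_j$ is odd. Then \eqref{cf} gives $n^\nu\delta_n\ge q_j^\nu/(2q_{j+1})\ge c$.

(ii) Condition \eqref{Hpol} gives $\delta_n\ge cn^{1-\varpi}$, so (i) applies with $\nu=\varpi-1$. For sharpness, note that if $a_1,a_2,\dots$ are all even, then
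\begin{equation}\label{par}
(p_j,q_j)\equiv(a_0,1)\ \text{ for even $j$},\qquad (p_j,q_j)\equiv(1,0)\ \text{ for odd $j$}\pmod2 .
\end{equation}
Take $a_0=1$ and $a_{j+1}=2\lceil q_j^{\nu-1}\rceil$. Then $q_j^\nu\le q_{j+1}\le Cq_j^\nu$, and \eqref{Hpol} holds by \eqref{cf} and Legendre's theorem. For even $j$ and $t=q_{j+1}^2$, \eqref{test} gives $\EE(t)\ge cq_j^{-2}\ge ct^{-1/\nu}$.

(iii) Modulo $2$, the vectors $(p_j,q_j)$, $(p_{j+1},q_{j+1})$ and their sum are the three nonzero vectors of $(\Z/2\Z)^2$. One of them is $(1,1)$. Hence, for each $j$, there is an odd $n$ with
\begin{equation}\label{good}
n\le2q_{j+1},\qquad \delta_n\le2/q_{j+1}.
\end{equation}
By \eqref{test}, $t\,\EE(t)\ge c$ at $t=q_{j+1}^2$.

By the Borel--Cantelli lemma, almost every $\theta$ satisfies $n\delta_n\ge c(\log2n)^{-1-\varepsilon/2}$ for all $n$. For $t\ge2$ and $n\le\sqrt t$, this gives
\[
n^{-2}e^{-2t\delta_n^2}\le(tn^2\delta_n^2)^{-1}\le Ct^{-1}(\log t)^{2+\varepsilon}.
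\]
For $n>\sqrt t$, the left side is at most $t^{-1}$. Now apply \eqref{main}.

(iv) Choose even $a_1,a_2,\dots$ recursively, so large that $q_{j+1}\ge q_j^{\,j}$ and $r(q_{j+1}^2)\le q_j^{-3}$. The numbers $[1;a_1,a_2,\dots]$ and $[2;a_1,a_2,\dots]$ have the same denominators $q_j$, and both are Liouville numbers. For the second, \eqref{par} shows that $p_jq_j$ is never odd, so $\EE(t)=O(t^{-1})$ by (i). For the first, \eqref{test} gives $\EE(t)/r(t)\ge cq_j$ at $t=q_{j+1}^2$, for even $j$.
\end{proof}

The two ratios in (iv) differ by $1$ and have the same irrationality measure. One gives the fastest decay possible for an irrational ratio, and the other gives arbitrarily slow decay. The irrationality measure alone therefore does not determine the rate for \eqref{PE}.

For an inner layer, parity plays no role, because
\[
\delta_n\ge\dist(n\theta,\Z),\qquad \delta_{2n}=2\dist(n\theta,\Z).
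\]
This gives the last row of Table \ref{tab}. The E/P/E design damped only in its two elastic layers is thus never exponentially stable, and it is strongly stable exactly when $\theta$ is irrational. By the proof of (i), it satisfies $\EE(t)=O(t^{-1/\nu})$ exactly when $\inf_{n\ge1}n^\nu\dist(n\theta,\Z)>0$.

\section{Conclusions and open problems}

For the Piezoelectric-Elastic design, the decay is now known for every ratio $\theta$ and every nonzero bounded nonnegative damping. It is governed by the approximations of $\theta$ by quotients of odd integers. In the non-exponential case, the damping enters the leading term of $\Re z_n$ only through the admittance $Y$. For longer chains satisfying \eqref{D}, the slowest undamped piezoelectric layer sets the rate.

We have not treated chains that violate \eqref{D}. The simplest example is the E/P/E design with a single damped elastic layer. Proposition \ref{Pspec} still reduces its decay to the location of its eigenvalues. However, three travel times now enter the resonance condition, and we do not know an explicit arithmetic formula for the rate.

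\begin{thebibliography}{99}

\bibitem{ANOR} M. Akil, S. Nicaise, A.\"O. \"Ozer, and V. R\'egnier. Stability results for novel serially-connected magnetizable piezoelectric and elastic smart-system designs. arXiv:2303.05882.

\bibitem{ANOS} M. Akil, S. Nicaise, A.\"O. \"Ozer, and H. Saleh. Advancing insights into the stabilization of novel serially-connected magnetizable piezoelectric and elastic beams. 2024, as cited in \cite{ANOR}.

\bibitem{ASVW} S. Arora, F.L. Schwenninger, I. Vukusic, and M. Waurick. A universal example for quantitative semi-uniform stability. arXiv:2410.02357.

\bibitem{BD} C.J.K. Batty and T. Duyckaerts. Non-uniform stability for bounded semi-groups on Banach spaces. \emph{J. Evol. Equ.} 8 (2008), 765--780.

\bibitem{BT} A. Borichev and Y. Tomilov. Optimal polynomial decay of functions and operator semigroups. \emph{Math. Ann.} 347 (2010), 455--478.

\bibitem{CPSST} R. Chill, L. Paunonen, D. Seifert, R. Stahn, and Y. Tomilov. Nonuniform stability of damped contraction semigroups. \emph{Anal. PDE} 16 (2023), 1089--1132.

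\bibitem{DS} E.B. Davies and B. Simon. Eigenvalue estimates for non-normal matrices and the zeros of random orthogonal polynomials on the unit circle. \emph{J. Approx. Theory} 141 (2006), 189--213.

\bibitem{Hu} F.L. Huang. Characteristic conditions for exponential stability of linear dynamical systems in Hilbert spaces. \emph{Ann. Differential Equations} 1 (1985), 43--56.

\bibitem{JKZ} B. Jacob, J.T. Kaiser, and H. Zwart. Riesz bases of port-Hamiltonian systems. arXiv:2009.08521.

\bibitem{Kh} A.Ya. Khinchin. \emph{Continued Fractions}. University of Chicago Press, 1964.

\bibitem{MO} K.A. Morris and A.\"O. \"Ozer. Modeling and stabilizability of voltage-actuated piezoelectric beams with magnetic effects. \emph{SIAM J. Control Optim.} 52 (2014), 2371--2398.

\bibitem{Oz} A.\"O. \"Ozer. Further stabilization and exact observability results for voltage-actuated piezoelectric beams with magnetic effects. \emph{Math. Control Signals Systems} 27 (2015), 219--244.

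\bibitem{Pr} J. Pr\"uss. On the spectrum of $C_0$-semigroups. \emph{Trans. Amer. Math. Soc.} 284 (1984), 847--857.

\bibitem{RSS} J. Rozendaal, D. Seifert, and R. Stahn. Optimal rates of decay for operator semigroups on Hilbert spaces. \emph{Adv. Math.} 346 (2019), 359--388.

\bibitem{Zhou} J. Zhou. Weighted resolvent peaks and non-resonant caps for coupled contraction semigroups. arXiv:2612.01137.

\bibitem{Zw} H. Zwart. Riesz basis for strongly continuous groups. arXiv:0808.3447.

\end{thebibliography}

\end{document}
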